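\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title{\textbf{Edgeworth Expansion of the Joint Distribution of the Largest Eigenvalues of GUE and LUE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the joint law of the $k$ largest eigenvalues of GUE$_n$ and LUE$_n$ about the Airy point process, in total variation. One error bound covers all $n$, all $k$, all orders $m$ and all values of the Laguerre parameter. When the eigenvalues are unfolded by their limiting density, the first $m$ terms leave an error of at most $C\bigl(((1+\delta)k+Cm)/n\bigr)^{2m/3}$, where $\delta>0$ is arbitrary and $C=C(\delta)$. Hence, for every $\theta<1$, the series formed at the edge gives the joint law of the largest $\theta n$ eigenvalues with an exponentially small error. The exponent and the coefficient of $k$ are optimal. We also treat the usual affine normalization and one-cut regular potentials.
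\end{abstract}

\section{Introduction}

Limit laws for extreme eigenvalues are applied to matrices of finite size, for instance in principal component analysis \cite{John}, and often to many eigenvalues at once. For sums of independent random variables, the error of the limit law is described by the Edgeworth series \cite{Fell}. Choup \cite{Chou} found its analogue for the largest eigenvalue of the Gaussian and Laguerre unitary ensembles, GUE$_n$ and LUE$_n$ with fixed parameter $\alpha$. He corrected the Tracy--Widom distribution $F_2$ \cite{TW} through order $n^{-2/3}$, with error $O(n^{-1})$, and conjectured that the form of the correction is universal.

Forrester and Trinh \cite{FT} treated $\alpha$ proportional to $n$. Bornemann \cite{Bor1,Bor3} obtained up to ten correction terms for GUE$_n$ and for LUE$_n$ with $\alpha=O(n)$, also for the $k$th largest eigenvalue, and wrote them as linear combinations of derivatives of the limit law. He conjectured that the expansion is uniform in $\alpha$. Liu, Mao and Zhang \cite{LMZ} proved an expansion of every fixed order for the largest eigenvalue when the potential is a one-cut regular polynomial. Rates of convergence for the largest eigenvalue and for eigenvalue counts appear in \cite{JM,CT}.

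In these expansions both the number of eigenvalues and the number of terms stay fixed as $n\to\infty$. We let both grow, up to order $n$, and we measure the error in total variation.

The weights are $e^{-x^2}$ for GUE$_n$ and $x^\alpha e^{-x}$, $\alpha>-1$, for LUE$_n$. Throughout $n\ge2$ and $p=n+\alpha$. Set
\[
\begin{array}{lllll}
\text{GUE}_n: & x_\pm=\pm\sqrt{2n}, & \tau=0, & \Lambda=8n, & n_*=n,\\[2pt]
\text{LUE}_n: & x_\pm=(\sqrt n\pm\sqrt p)^2, & \tau=4\sqrt{np}/x_+, & \Lambda=8np/x_+, & n_*=\min(n,p).
\end{array}
\]
Then $0\le\tau\le1$ and $2n_*\le\Lambda\le 8n_*$. As in \cite{Bor1}, the expansion parameter is $h=\Lambda^{-2/3}$. In the variable $z=(x-x_+)/(x_+-x_-)$ the limiting spectrum is $[-1,0]$. Define an increasing analytic function $\zeta$ on $(-1,\infty)$ by
\begin{equation}\label{zeta}
\tfrac23\,\zeta(z)^{3/2}=w(z):=\int_0^z\frac{\sqrt{y}\sqrt{1+y}}{1+\tau y}\,dy ,
\end{equation}
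and continue it in any way to an increasing homeomorphism of $\bR$. Put $\psi=\zeta^{-1}$, $\xi_0=-\zeta(-1)$ and $\bar N(L)=\frac2{3\pi}L^{3/2}$. On $[-1,0]$ the function $\Lambda|w'|/\pi$ is the semicircle or Marchenko--Pastur density, of mass $n_*$. Hence
\begin{equation}\label{mass}
\bar N(\xi_0/h)=n_* .
\end{equation}
We normalize the eigenvalues $z_1>z_2>\cdots$ in two ways:
\[
\zeta(z_i)/h\quad\text{(unfolded)},\qquad\qquad z_i/h\quad\text{(affine)}.
\]
The affine scale is that of \cite{Bor1}. For GUE$_n$ it is that of \cite{Chou} with $c_G=0$. Let $P^u_{n,k}$ and $P^a_{n,k}$ be the laws on $\bR^k$ of the $k$ largest normalized eigenvalues. Let $P_k$ be the law of the $k$ largest points of the determinantal process with the Airy kernel
\[
K_{\Ai}(x,y)=\frac{\det(\bA(x),\bA(y))}{x-y},\qquad \bA=(\Ai,\Ai')^T .
\]

We begin with a Plancherel--Rotach formula in which the dependence on the order is explicit. Let $\ph_j$ be the Hermite or Laguerre functions, written in the variable $z$, orthonormal in $L^2(dz)$ and with positive leading coefficients. Set
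\[
Y=8^{-1/2}\bigl(h^{1/4}(\ph_{n-1}+\ph_n),\ h^{-1/4}(\ph_{n-1}-\ph_n)\bigr)^T,\qquad
\kappa(\xi)=\Bigl(\frac{\xi(1+\psi(\xi))}{\psi(\xi)}\Bigr)^{1/4}.
\]
Fix $0<\eps<1/2$. Unless we say otherwise, $C$, $c$ and the constants in $O(\cdot)$ depend only on $\eps$.

\begin{thm}\label{PR}
The function $\psi$ continues analytically from $(-\xi_0,\xi_0)$ to a univalent map of the disc $|\xi|<\xi_0$ into $\bC\setminus(-\infty,-1]$. For every $m\ge1$ there is an $SL_2(\bC)$-valued function $E_m(\xi,t)$, depending only on $\tau$ and analytic for $|\xi|\le(1-\eps)\xi_0$, $|t|\le cm^{-2/3}$, such that
\begin{equation}\label{Em}
E_m(\xi,t)=\begin{pmatrix}\kappa(\xi)+O(t^3)&O(t^2)\\ O(t)&\kappa(\xi)^{-1}+O(t^3)\end{pmatrix}.
\end{equation}
If $h\le cm^{-2/3}$, then on the same disc
\begin{equation}\label{YE}
Y(\psi(\xi))=\pm E(\xi)\bA(\xi/h),\qquad |E(\xi)-E_m(\xi,h)|\le (Cm/n)^{2m},
\end{equation}
where $E$ is analytic, $\det E=1$, and the sign is constant.
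\end{thm}

From it we obtain an expansion of the kernels in the trace norm $\|\cdot\|_1$. Put
\[
\rho(L)=(1-\eps)\xi_0/L\quad\text{(unfolded)},\qquad \rho(L)=L^{-5/2}\quad\text{(affine)}.
\]

\begin{thm}\label{kernel}
In either scale there are kernels $\cK_m(x,y;t)$, depending only on $m$ and $\tau$ and equal to $K_{\Ai}$ at $t=0$, with the following properties for $L\ge Cm^{2/3}$. The operator $B_L(t)$ with kernel $\cK_m$ on $L^2(-L,L)$ is analytic in trace norm for $|t|\le\rho(L)$. With $\chi$ the indicator of $(-L,L/2)$,
\begin{equation}\label{k1}
\|B_L(t)-B_L(0)\|_1\le C,\qquad \|B_L(t)-\chi B_L(t)\chi\|_1\le Ce^{-cL^{3/2}}.
\end{equation}
If $h\le\rho(L)$, the correlation kernel $\hat K_n$ of the normalized eigenvalues satisfies
\begin{equation}\label{k2}
\|\hat K_n-B_L(h)\|_1\le (Cm/n)^m\ \text{ on }L^2(-L,L),\qquad \int_L^\infty\hat K_n(x,x)\,dx\le Ce^{-cL^{3/2}}.
\end{equation}
\end{thm}

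For the main theorem write $\|\cdot\|$ for the total variation norm of a measure, and set
\[
\gamma_1=\tfrac12\zeta''(0)=\frac{1-2\tau}5,\qquad \gamma_2=\kappa'(0)=\frac{3-\tau}{10},\qquad \mathcal D=\partial_1+\dots+\partial_k .
\]

\begin{thm}\label{main}
There are finite signed measures $\nu^u_{j,k}$, $\nu^a_{j,k}$ on $\bR^k$, depending only on $j$, $k$ and $\tau$, with $\nu^u_{0,k}=\nu^a_{0,k}=P_k$, for which the following holds. For every $\delta>0$ there is $C=C(\delta)$ such that, for GUE$_n$ and for LUE$_n$ with any $\alpha>-1$, and for all $n\ge2$, $1\le k\le n$ and $m\ge1$,
\begin{align}
R^u_{n,k,m}&:=\Bigl\|P^u_{n,k}-\sum_{j<m}h^j\nu^u_{j,k}\Bigr\|\le C\Bigl(\frac{(1+\delta)k+Cm}{n}\Bigr)^{2m/3},\label{mainu}\\
R^a_{n,k,m}&:=\Bigl\|P^a_{n,k}-\sum_{j<m}h^j\nu^a_{j,k}\Bigr\|\le \Bigl(\frac{C(k+m)}{n^{2/5}}\Bigr)^{5m/3}.\label{maina}
\end{align}
The first corrections are, in the sense of distributions,
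\begin{equation}\label{first}
\nu^u_{1,k}=-\gamma_2\mathcal D^2P_k,\qquad
\nu^a_{1,k}=\gamma_1\sum_{i=1}^k\partial_i(x_i^2P_k)-\gamma_2\mathcal D^2P_k .
\end{equation}
\end{thm}

For $k=1$ and $m=2$, \eqref{maina} gives the distribution function
\[
F_2(s)+h\bigl(\gamma_1s^2F_2'(s)-\gamma_2F_2''(s)\bigr)+O(n^{-4/3}).
\]
This is Choup's expansion in Bornemann's form, now uniformly in $s\in\bR$ and $\alpha>-1$.

At the other extreme, fix $\theta<1$ and take $m=\lceil c_\theta n\rceil$ with $c_\theta>0$ small. Then \eqref{mainu} gives
\[
R^u_{n,k,m}\le C_\theta\, e^{-c'_\theta n}\qquad\text{for all }k\le\theta n .
\]
So the soft edge series gives the probability of every event involving the largest $\theta n$ eigenvalues, with exponentially small error. The next theorem shows that no fixed number of terms has a vanishing error when $k$ is proportional to $n$.

\begin{thm}\label{sharp}
Fix $\tau$; that is, consider GUE$_n$, or LUE$_n$ with $\alpha/n\ge0$ constant.
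\begin{itemize}
\item[(a)] For each $m$ there are $c>0$ and $k_0$, depending on $m$ and $\tau$, such that $R^u_{n,k,m}\ge c\,(k/n)^{2m/3}$ for $k_0\le k\le n$. If $\tau\ne1/2$, then also $R^a_{n,k,m}\ge c\min\{1,(k/n^{2/5})^{5m/3}\}$ in this range.
\item[(b)] The factor $1+\delta$ in \eqref{mainu} cannot be replaced by a number less than $1$, whatever the value of $C$.
\end{itemize}
\end{thm}

Thus for $\tau\neq1/2$ an expansion of fixed order in the affine scale is accurate exactly when $k=o(n^{2/5})$. We do not prove that the term $Cm$ in \eqref{mainu} is necessary. By \eqref{first}, the first unfolded correction depends on the ensemble only through a constant factor. This is the kind of universality conjectured in \cite{Chou}, and \S\ref{univ} extends it to one-cut regular potentials.

In \S2 we deduce Theorem \ref{kernel} from Theorem \ref{PR}. In \S3 we prove Theorems \ref{main} and \ref{sharp}. The Appendix contains the proof of Theorem \ref{PR}.

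\section{Correction terms for the kernels on large intervals}

\subsection{The Hermite and Laguerre cases}
In the recurrence $z\ph_j=a_{j+1}\ph_{j+1}+b_j\ph_j+a_j\ph_{j-1}$, the classical coefficients give
\begin{equation}\label{rec}
a_n=\tfrac14,\qquad a_{n+j}\to\tfrac14,\qquad b_{n+j}\to-\tfrac12\qquad(n\to\infty,\ j\text{ fixed}),
\end{equation}
uniformly in $\alpha$. In particular the moments of $\ph_n^2\,dz$ and $\ph_{n-1}^2\,dz$ tend to those of the arcsine law on $[-1,0]$. The Christoffel--Darboux formula for the correlation kernel reads
\begin{equation}\label{CD}
K_n(z,z')=\frac{\det(Y(z),Y(z'))}{z-z'} .
\end{equation}
In the original variable $x$, the differentiation formulas for the two families can be written
\[
\sigma(x)\frac d{dx}(\ph_{n-1}\pm\ph_n)=(x-x_\mp)(\ph_{n-1}\mp\ph_n),
\]
with $\sigma=1$ in the Hermite case and $\sigma=2x$ in the Laguerre case. Both become
\begin{equation}\label{ODE}
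\frac{dY_1}{dz}=\frac1h\,\frac{1+z}{1+\tau z}\,Y_2,\qquad
\frac{dY_2}{dz}=\frac1{h^2}\,\frac{z}{1+\tau z}\,Y_1 .
\end{equation}
For $z>0$ we have $Y_1Y_2'\ge0$, so $K_n(z,z)=Y_1'Y_2-Y_1Y_2'\le(Y_1Y_2)'$. Therefore
\begin{equation}\label{tail}
\int_z^\infty K_n(y,y)\,dy\le|Y_1(z)Y_2(z)|\qquad(z>0).
\end{equation}

\subsection{A trace norm estimate}
Let $L\ge1$ and $D=\diag(L^{1/4},L^{-1/4})$. The asymptotics of the Airy function \cite{Olve} give
\begin{equation}\label{airy}
\int_{-L}^\infty|D\bA|^2\le CL,\qquad \int_{L/2}^\infty|D\bA|^2\le Ce^{-cL^{3/2}},\qquad
\int_{-L}^\infty K_{\Ai}(x,x)\,dx=\bar N(L)+o(1),
\end{equation}
the last as $L\to\infty$. Consider a kernel
\begin{equation}\label{form}
\cK(x,y)=J(x,y)\frac{\det(H(x)\bA(x),H(y)\bA(y))}{x-y},\qquad J(x,x)=1,\quad\det H=1 .
\end{equation}

\begin{lemma}\label{trace}
Suppose that $J$ and $\hat H=DHD^{-1}$ are analytic and $O(1)$ for $|x|,|y|\le(1+\eps/2)L$. Then on $L^2(-L,L)$
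\[
\|\cK-K_{\Ai}\|_1\le C,\qquad \|\cK-\chi\cK\chi\|_1\le Ce^{-cL^{3/2}} .
\]
Two such kernels with the same $J$ differ in trace norm by at most $C\sup|\hat H_1-\hat H_2|$.
\end{lemma}

\begin{proof}
Since $\det D=\det H=1$,
\[
(\cK-K_{\Ai})(x,y)=\det\bigl(S(x,y)D\bA(x),D\bA(y)\bigr),\qquad
S=\frac{J(x,y)\hat H(y)^{-1}\hat H(x)-I}{x-y}.
\]
The numerator of $S$ vanishes on the diagonal. By Cauchy's estimate, $S$ is analytic and $O(1/L)$ for $|x|,|y|\le(1+\eps/4)L$. Thus $S=\sum S_{ij}(x/L)^i(y/L)^j$ with $\sum|S_{ij}|\le C/L$. This writes $\cK-K_{\Ai}$ as a sum of rank one operators, and \eqref{airy} gives both bounds for this difference. For the positive operator $K=K_{\Ai}$ use $\|K-\chi K\chi\|_1\le2(\tr K\cdot\tr(1-\chi)K)^{1/2}$. For the last statement, apply the same argument to the difference of the two functions $S$.
\end{proof}

\subsection{Proof of Theorem \ref{kernel}}
Apply Theorem \ref{PR} with $\eps/2$ in place of $\eps$. The condition $L\ge Cm^{2/3}$ ensures that $\rho(L)\le cm^{-2/3}$. In the unfolded scale define $\cK_m$ by \eqref{form} with
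\[
H(x)=E_m(tx,t),\qquad J(x,y)=\sqrt{\psi'(tx)}\sqrt{\psi'(ty)}\,\frac{tx-ty}{\psi(tx)-\psi(ty)} .
\]
The function $J$ is analytic because $\psi$ is univalent. It is bounded uniformly in $\tau$ because $\psi(0)=0$, $\psi'(0)=1$, and normalized univalent functions form a compact family. By \eqref{Em}, $\hat H=O(1)$.

In the affine scale take $J=1$ and $H(x)=E_m(\zeta(tx),t)\,\mathcal T(x)$, where $\mathcal T(x)$ is the transfer matrix of the system $\bA'=\left(\begin{smallmatrix}0&1\\x&0\end{smallmatrix}\right)\bA$ from $x$ to $\zeta(tx)/t$. These two points are $O(|t|L^2)=O(L^{-1/2})$ apart. After conjugation by $D$ the coefficient matrix is $O(L^{1/2})$. Hence $D\mathcal TD^{-1}=O(1)$, and again $\hat H=O(1)$.

Lemma \ref{trace} now gives \eqref{k1}, and its proof gives analyticity in $t$. By \eqref{CD} and \eqref{YE}, $\hat K_n$ is given on $(-L,L)$ by the same formulas with $t=h$ and with $E$ in place of $E_m$. This changes $\hat H$ by at most $CL^{1/2}(Cm/n)^{2m}$. Since $L=O(n^{2/3})$ and $m\le cn$, the first bound in \eqref{k2} follows. The point $L$ corresponds to some $z>0$ with $\zeta(z)/h\ge L/2$, so the second bound follows from \eqref{tail} and \eqref{YE}. \qed

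\section{Expansion of the determinantal measures}

\subsection{Perturbation of the Fredholm determinants}
The trace of $B_L(0)$ can be of order $n$, so we need estimates that involve only the norm of the perturbation. A first order bound of this kind was proved for fermionic Gaussian states by Bittel, Mele, Eisert and Leone \cite{BMEL}, also by computing a derivative exactly. The next lemma covers all orders and complex perturbations. Write $N(U)$ for the number of points in a set $U$.

\begin{lemma}\label{entire}
Let $W$ be an interval. For each trace class operator $B$ on $L^2(W)$ there is a unique finite complex measure $\mu_B$ on the finite subsets $X$ of $W$ such that
\[
\int\prod_{x\in X}(1+g(x))\,d\mu_B(X)=\det(I+gB)\qquad\text{for all measurable $g$ with }|1+g|\le1 .
\]
The map $B\mapsto\mu_B$ is entire. If $K$ is trace class, $0\le K\le I$ and $\|A\|_1,\|A'\|_1\le a$, then
\begin{equation}\label{e1}
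\|\mu_{K+A}\|\le e^{4a},\qquad\|\mu_{K+A}-\mu_{K+A'}\|\le4e^{4a}\|A-A'\|_1 ,
\end{equation}
and for every interval $U\subset W$ and every $s>0$,
\begin{equation}\label{e2}
|\mu_{K+A}|\{N(U)<k\}\le\exp\bigl(4e^2a+sk-(1-e^{-s})\tr(1_UK)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The products on the left are closed under multiplication and generate the $\sigma$-field, which gives uniqueness. For $0\le K\le I$, $\mu_K$ is the law of the determinantal process with kernel $K$ \cite{Sosh}.

Write $\Phi(B)=\det(I+gB)$. Let $u$ be a unit vector, $\Pi=uu^*$ and $Q=I-\Pi$. The function $s\mapsto\Phi(B+s\Pi)$ is affine, with slope
\[
-\det\begin{pmatrix}I+gB&gu\\u^*&0\end{pmatrix}.
\]
By row and column operations, this slope is unchanged when $uv_1^*+v_2u^*$ is added to $B$. Since $B-QBQ$ has this form,
\[
\Phi'(B)[\Pi]=\Phi(QBQ+\Pi)-\Phi(QBQ).
\]
Differentiating $r-1$ more times at $B=K$ gives
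\[
\Phi^{(r)}(K)[\Pi,A_2,\dots,A_r]=\bigl(\Phi^{(r-1)}(QKQ+\Pi)-\Phi^{(r-1)}(QKQ)\bigr)[QA_2Q,\dots,QA_rQ].
\]
Both $QKQ$ and $QKQ+\Pi$ lie between $0$ and $I$, and $K-QKQ$ has rank at most $2$ and norm at most $1$. Applying the spectral theorem to its real and imaginary parts, we can write any trace class $A_1$ as $\sum c_i\Pi_i$, with rank one projections $\Pi_i$ and $\sum|c_i|\le2\|A_1\|_1$. By induction on $r$,
\[
\Phi^{(r)}(K)[A_1,\dots,A_r]=\sum_lc_l\,\Phi(K_l),\qquad\sum_l|c_l|\le4^r\prod_i\|A_i\|_1 ,
\]
where $c_l$ and $K_l$ do not depend on $g$, $0\le K_l\le I$, and $\tr(1_UK_l)\ge\tr(1_UK)-2r$.

Replace each $\Phi(K_l)$ by $\mu_{K_l}$ in the Taylor series of $\Phi(K+A)$. The resulting series of measures converges in norm for every $A$. This proves existence and analyticity (take $K=0$), and \eqref{e1}. Finally,
\[
\mu_{K_l}\{N(U)<k\}\le e^{sk}\det\bigl(I-(1-e^{-s})1_UK_l\bigr)\le\exp\bigl(sk+2r-(1-e^{-s})\tr(1_UK)\bigr).
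\]
Summing over $l$ and $r$ gives \eqref{e2}.
\end{proof}

The defining identity also shows that deleting the points outside $U$ maps $\mu_B$ to $\mu_{1_UB1_U}$.

\subsection{Edgeworth expansion of $P_{n,k}$}\label{proofmain}
We treat both scales at once and drop the superscripts. With $C_1$ a large constant, to be chosen last, define
\[
\bar N(L_0)=(1+\eps)k+C_1m,\qquad L_i=2^iL_0,\qquad\eta_i=\frac{h}{(1-\eps)\rho(L_i)} .
\]
Restrict $\mu_{B_{L_i}(t)}$ to the sets with at least $k$ points, and let $M_i(t)$ be its image under the map that keeps the $k$ largest. By Theorem \ref{kernel} and Lemma \ref{entire}, $M_i(t)$ is analytic and $\|M_i(t)\|\le C$ for $|t|\le\rho(L_i)$. Put $M_{-1}=0$ and $\Delta_i=M_i-M_{i-1}$. We claim that
\begin{equation}\label{Delta}
\|\Delta_i(t)\|\le Cd_i\quad\text{for }|t|\le\rho(L_i),\qquad d_0=1,\quad d_i=e^{-cL_i^{3/2}}\ \ (i\ge1),
\end{equation}
with $C$ and $c$ independent of $C_1$.

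Let $i\ge1$. Compressing $B_{L_i}(t)$ to $(-L_i,L_{i-1})$ changes its measure by $O(d_i)$, by \eqref{k1} and \eqref{e1}. Deleting next the points outside $U=(-L_{i-1},L_{i-1})$ produces $\mu_{B_{L_{i-1}}(t)}$. This deletion does not affect the $k$ largest points unless $N(U)<k$. We have $\tr(1_UK_{\Ai})=\bar N(L_{i-1})+O(1)$ and $\bar N(L_{i-1})\ge(1+\eps)k$. So \eqref{e2}, with a small $s=s(\eps)$, bounds the mass of that event by $O(d_i)$. This proves \eqref{Delta}.

Write $\Delta_i(t)=\sum_jt^j\Delta_{ij}$. By Cauchy's estimate,
\begin{equation}\label{cauchy}
h^j\|\Delta_{ij}\|\le Cd_i(1-\eps)^j\eta_i^j .
\end{equation}
Hence for $j<m$ we may define $\nu_{j,k}=\sum_i\Delta_{ij}$. In particular $\nu_{0,k}=\lim M_i(0)=P_k$.

Let $I$ be the last index with $\eta_I\le1$, and put $I=-1$ if there is none. Then
\[
M_I(h)-\sum_{j<m}h^j\nu_{j,k}=\sum_{i\le I}\sum_{j\ge m}h^j\Delta_{ij}-\sum_{i>I}\sum_{j<m}h^j\Delta_{ij}.
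\]
In both double sums $\eta_i^j\le\eta_i^m$. By \eqref{cauchy}, the norm of the right side is at most $C\sum_id_i\eta_i^m$.

It remains to compare $M_I(h)$ with $P_{n,k}$. Suppose that $I\ge0$. By \eqref{k2} and \eqref{e2}, with probability $1-O(d_{I+1})$ there is no normalized eigenvalue above $L_I$ and there are at least $k$ in $(-L_I,L_I)$. So \eqref{k2} and \eqref{e1} give
\[
\|P_{n,k}-M_I(h)\|\le C(Cm/n)^m+Cd_{I+1}\le C\eta_0^m+Cd_{I+1}\eta_{I+1}^m .
\]
Here we used $\eta_{I+1}>1$, and also $c(C_1m/n)^{2/3}\le\eta_0\le1$, which gives $Cm/n\le\eta_0$ when $C_1$ is large. If $I=-1$, the left side equals $1\le\eta_0^m$. In all cases
\[
R_{n,k,m}\le C\sum_{i\ge0}d_i\eta_i^m\le C\eta_0^m\Bigl(1+\sum_{i\ge1}2^{5im/2}e^{-cC_1m2^{3i/2}}\Bigr)\le C\eta_0^m
\]
for $C_1$ large.

In the affine scale $\eta_0=O(hL_0^{5/2})$, which gives \eqref{maina}. In the unfolded scale \eqref{mass} gives
\[
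\eta_0=\frac{hL_0}{(1-\eps)^2\xi_0}=\Bigl(\frac{(1+\eps)k+C_1m}{(1-\eps)^3\,n_*}\Bigr)^{2/3}.
\]
Since $n_*\ge n-1$, we have $k/n_*\le(k+2)/n$ and $1/n_*\le2/n$. So \eqref{mainu} follows once $(1+\eps)(1-\eps)^{-3}\le1+\delta$.

Every $\tau\in[0,1]$ occurs for every $n$. Letting $n\to\infty$ with $\tau$, $k$ and $m$ fixed, we see that the $\nu_{j,k}$ are the coefficients of the asymptotic expansion of $P_{n,k}$ in powers of $h$. So they are real and do not depend on $m$, $\eps$ or $C_1$. For the same reason $\nu_{j,k}$ is a marginal of $\nu_{j,k+1}$, and hence $R_{n,k,m}$ is nondecreasing in $k$.

\subsection{The first correction}\label{firstsec}
Let $K_1=\partial_t\cK_m|_{t=0}$. By construction, on the set $\{x_k>-L\}$ the measure $\nu_{1,k}$ comes from the derivative of $\mu$ at $K_{\Ai}$ in the direction $K_1$, computed on $L^2(-L,\infty)$. In the unfolded scale $J=1+O(t^2)$, and by \eqref{Em} the matrix $\partial_tH|_{t=0}$ is $\gamma_2x\diag(1,-1)$ plus a constant matrix. Therefore
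\[
K_1^u(x,y)=\gamma_2\bigl(\Ai(x)\Ai'(y)+\Ai'(x)\Ai(y)\bigr).
\]
The Airy process translated by $-s$ has kernel $K_{\Ai}(x+s,y+s)$. Its first two derivatives at $s=0$ are $-\Ai(x)\Ai(y)$ and $-K^u_1/\gamma_2$. The map $\mu$ is affine in every rank one direction, so only the second of these contributes to the second derivative of the law. That derivative is $\mathcal D^2P_k$, and the first formula in \eqref{first} follows.

The affine kernel $\cK_m$ is the unfolded one after the substitution $x\mapsto\zeta(tx)/t=x+\gamma_1tx^2+O(t^2)$. To first order this moves each point by $-\gamma_1tx_i^2$, which adds $\gamma_1\sum_i\partial_i(x_i^2P_k)$. The proof of Theorem \ref{main} is complete. \qed

\subsection{Optimality}
We prove Theorem \ref{sharp} by testing the expansion on linear statistics. Fix $0<\vartheta<1$ and a real $g\in C_c^\infty(-1,1)$. Let $k\to\infty$, define $L$ by $\bar N(L)=\vartheta k$, and set
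\[
\langle g\rangle=\frac1\pi\int_{-1}^0g(u)\sqrt{-u}\,du,\qquad X=\sum_{i\le k}g(x_i/L)-L^{3/2}\langle g\rangle .
\]
We use two central limit theorems. In both, $N(-L,\infty)$ has mean $\vartheta k+O(1)$ and variance at most its mean. So with probability tending to $1$ the sum in $X$ equals the sum over all points.

First, by \cite{BW}, under $P_k$ the variable $X$ converges to a centered normal law with variance
\begin{equation}\label{s0}
\sigma_0^2(g)=\frac1{8\pi^2}\iint_{\bR^2}\Bigl(\frac{g(-u^2)-g(-v^2)}{u-v}\Bigr)^2du\,dv .
\end{equation}
Second, if $hL\to s\in(0,\vartheta^{2/3}\xi_0)$, then under $P^u_{n,k}$ it converges to a centered normal law with variance
\begin{equation}\label{ss}
\sigma_s^2(g)=\frac14\sum_{j\ge1}jc_j^2,\qquad\text{where}\quad g\bigl(\zeta(-\sin^2\tfrac\phi2)/s\bigr)=\sum_{j\ge0}c_j\cos j\phi .
\end{equation}
Indeed, by \cite{BD}, \eqref{rec} implies this limit for polynomial test functions $f(z)$ centered at their means. The limit passes to our test functions by approximation in $C^1[-1,0]$. This is because the variance is $\frac12\iint(f(z)-f(z'))^2K_n(z,z')^2\,dz\,dz'$, which \eqref{CD} and the convergence of moments after \eqref{rec} bound asymptotically by $C\sup_{[-1,0]}|f'|^2$. As for the mean, Theorem \ref{PR} gives
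\[
\hat K_n(x,x)-K_{\Ai}(x,x)=h\det\bigl((E^{-1}E')(hx)\bA(x),\bA(x)\bigr)=h\frac{\kappa'}{\kappa}(hx)\,(\Ai^2)'(x)+O(h^2|\bA(x)|^2).
\]
Integrating by parts against $g(x/L)$ and using \eqref{airy}, we find that the mean of $X$ tends to $0$.

Letting $n\to\infty$ in \eqref{mainu} and using \eqref{mass}, we get
\begin{equation}\label{nubound}
\|\nu^u_{j,k}\|=\lim_{n\to\infty}h^{-j}R^u_{n,k,j}\le C\Bigl(\frac{(1+\delta)k+Cj}{\bar N(\xi_0)}\Bigr)^{2j/3}\qquad(j\ge1).
\end{equation}
So for real $\lambda$ the limits $f_j(\lambda)=\lim_kL^{-j}\int e^{i\lambda X}d\nu^u_{j,k}$ exist along a subsequence. Integrate $e^{i\lambda X}$ against the expansion, with $n$ chosen so that $hL\to s$. Let $k\to\infty$ and then $m\to\infty$. By \eqref{mainu} with $\delta$ small,
\begin{equation}\label{gen}
\sum_{j\ge0}f_j(\lambda)s^j=e^{-\lambda^2\sigma_s^2(g)/2}
\end{equation}
for $0\le s<\vartheta^{2/3}\xi_0$. Thus $f_j$ depends neither on the subsequence nor on $\vartheta$, and \eqref{gen} holds for $0\le s<\xi_0$.

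Under $P_k$ the variable $L^{-1/2}\mathcal DX$ is bounded and tends to $\langle g'\rangle$ in probability, while $\mathcal D^2X\to0$. So \eqref{first} gives $f_1=\gamma_2\lambda^2\langle g'\rangle^2f_0$. Expanding the exponential in \eqref{gen}, we conclude that
\begin{equation}\label{poly}
f_j(\lambda)=e^{-\lambda^2\sigma_0^2(g)/2}\,\pi_j(\lambda),\qquad
\pi_j(\lambda)=\frac{(\gamma_2\langle g'\rangle^2)^j}{j!}\lambda^{2j}+\text{lower powers of }\lambda .
\end{equation}

\emph{Proof of (a).} Choose $g$ with $\langle g'\rangle\ne0$. Then $f_m\not\equiv0$, so $\|\nu^u_{m,k}\|\ge cL^m$ for large $k$. The inequality $R_{n,k,m}\ge h^m\|\nu_{m,k}\|-R_{n,k,m+1}$ gives the claim when $k$ is large and $k/n$ is small. Monotonicity in $k$ gives it in the remaining range.

For the affine scale choose $n$ so that $hL^{5/2}\to s$. Then $\|P^u_{n,k}-P_k\|\to0$. An unfolded point $x$ with $|x|\le2L$ has affine coordinate $x-\gamma_1hx^2+O(h^2L^3)$. Hence under $P^a_{n,k}$ the variable $X$ converges to a normal law with mean $-\gamma_1s\langle u^2g'\rangle$ and variance $\sigma_0^2(g)$. Arguing as for \eqref{gen}, now with \eqref{maina} and small $s$, we get
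\[
L^{-5m/2}\int e^{i\lambda X}d\nu^a_{m,k}\longrightarrow e^{-\lambda^2\sigma_0^2(g)/2}\,\frac{(-i\lambda\gamma_1\langle u^2g'\rangle)^m}{m!}.
\]
If $\tau\ne1/2$, this is nonzero for suitable $g$ and $\lambda$, and we conclude as before.

\emph{Proof of (b).} Suppose that \eqref{mainu} holds with some $\theta\in(0,1)$ in place of $1+\delta$. Then so does \eqref{nubound}. Taking $\theta<\vartheta<1$, we obtain
\[
|f_j(\lambda)|\,\xi_0^j\le C(\theta/\vartheta)^{2j/3}\qquad\text{for all $j$, $\lambda$ and $g$.}
\]
So there is $j_0$, independent of $\lambda$, $g$ and $s<\xi_0$, such that the terms with $j\ge j_0$ in \eqref{gen} contribute at most $1/4$. Normalize $g$ by $\sigma_0(g)=1$. All norms on the polynomials of degree at most $2j_0$ are equivalent, so by \eqref{poly} the coefficients of $\pi_0,\dots,\pi_{j_0}$ are bounded independently of $g$. Hence the sum in \eqref{gen} is at most $1/2$ at some $\lambda$ independent of $g$ and $s$. It follows that
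\begin{equation}\label{false}
\sigma_s^2(g)\ge c\,\sigma_0^2(g)\qquad\text{for all $g$ and all }s<\xi_0 .
\end{equation}

This is false. A point has zero $H^{1/2}$ capacity on the circle. So there are smooth even functions $\sum c_j\cos j\phi$, each vanishing near $\phi=\pi$ and equal to $1$ near $\phi=0$, which tend to $1$ pointwise on $(-\pi,\pi)$ while $\sum jc_j^2\to0$. Each has the form in \eqref{ss} for some $g$ and $s$, with $s\to\xi_0$. Along this sequence $\sigma_s^2(g)\to0$ and $g(-u^2)$ tends to the indicator of $(-1,1)$. By Fatou's lemma the integral \eqref{s0} tends to infinity, contradicting \eqref{false}. \qed

\subsection{Universality}\label{univ}
Consider the unitary ensemble with weight $e^{-nV}$, where $V$ is real analytic on $\bR$ and $V(x)/\log(1+x^2)\to\infty$ as $|x|\to\infty$. Assume that $V$ is one-cut regular. This means that the equilibrium density is $\sqrt{(x-x_-)(x_+-x)}$ times a positive analytic function on $[x_-,x_+]$, and that the variational inequality is strict outside this interval. Define $z$ as before. Define $h$ and $\zeta$ by requiring that $\zeta'(0)=1$ and that, for $-1\le z\le0$, $\bar N(-\zeta(z)/h)$ be $n$ times the equilibrium mass of $[z,0]$. Continue $\zeta$ analytically past $0$, and then to an increasing homeomorphism of $\bR$.

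\begin{thm}
Theorem \ref{main} holds for this ensemble, with measures $\nu_{j,k}$ depending on $V$, with $1+\delta$ and $C$ replaced by constants depending on $V$, and with $\gamma_1=\zeta''(0)/2$ and $\gamma_2=(1+\gamma_1)/4$.
\end{thm}

For $k=1$ the affine first correction agrees with that of \cite{LMZ}.

\begin{proof}
The proof of Theorem \ref{main} needs only \eqref{CD}, \eqref{Em} and \eqref{YE} on some disc about $0$, together with the second bound in \eqref{k2}. We take these from the Riemann--Hilbert analysis of \cite{DKMVZ}, in the form given in \cite[\S3]{KT}. Near $z=0$ that analysis gives \eqref{CD} with $Y=E\bA(\zeta/h)$, where
\[
E=h^{\sigma_3/4}\,\Gamma^{-1}\mathcal R\,\Gamma\,h^{-\sigma_3/4}\kappa^{\sigma_3},\qquad\Gamma=\begin{pmatrix}1&-1\\-i&-i\end{pmatrix},
\]
and $\sigma_2,\sigma_3$ are Pauli matrices. The matrix $\mathcal R$ has determinant $1$ and solves a small norm problem. Its jumps are exponentially close to $I$ except on two circles about the endpoints. On the circles they have an expansion $I+\sum_{l\ge1}n^{-l}\Theta_l$, coming from the asymptotic series of $\Ai$ and $\Ai'$, with $\sigma_2\Theta_l\sigma_2=(-1)^l\Theta_l$ \cite{KT}. The error bounds for those series \cite{Olve} give $|\Theta_l|\le(Cl)^l$, and a remainder at most $(Cl/n)^l$ after $l$ terms.

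Let $\mathcal R_m(\,\cdot\,;y)$ solve the problem on the two circles alone, with jump $I+\sum_{1\le l\le2m}y^l\Theta_l$. By the small norm theory it is analytic in $y$ and equal to $I+O(y)$ for $|y|\le c/m$, and $|\mathcal R-\mathcal R_m(\,\cdot\,;1/n)|\le(Cm/n)^{2m+1}$ near $z=0$. By uniqueness, $\mathcal R_m(\,\cdot\,;-y)=\sigma_2\mathcal R_m(\,\cdot\,;y)\sigma_2$. Since $\Gamma^{-1}\sigma_2\Gamma=-\sigma_3$, the diagonal entries of $\Gamma^{-1}\mathcal R_m\Gamma$ are even in $y$ and the others are odd.

The number $nh^{3/2}$ depends only on $V$. In the formula for $E$, replace $h$ by $t$ and $\mathcal R$ by $\mathcal R_m(\,\cdot\,;t^{3/2}/(nh^{3/2}))$, and divide by the square root of the determinant. By the parity just noted, the result $E_m$ is analytic in $t$. It satisfies \eqref{Em} and \eqref{YE}.

Finally, inside the disc the unfolded density is $K_{\Ai}(x,x)+O(h|\bA(x)|^2)$. To the right of the disc the expected number of eigenvalues is $O(e^{-cn})$, by the same analysis. This gives the second bound in \eqref{k2}.
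\end{proof}

\appendix
\section{Proof of Theorem \ref{PR}}
We factor out an Airy matrix, as in the local parametrix of \cite{DKMVZ}, and bound the remaining factor crudely. We then improve the bound by iterating, about $cn$ times, the equations behind Olver's turning point expansion \cite[Ch.~11]{Olve}.

\subsection{The conformal map}
On the upper half-plane, $w$ in \eqref{zeta} is a Schwarz--Christoffel map. Put $w_0=\frac23\xi_0^{3/2}$ and suppose first that $0<\tau<1$. Then $w$ maps $(0,\infty)$ onto itself, $(-1,0)$ onto the segment from $-iw_0$ to $0$, and $(-1/\tau,-1)$ onto the ray $-iw_0+(0,\infty)$. The residue of $w'$ at $-1/\tau$ is negative, so $w$ maps $(-\infty,-1/\tau)$ onto a line $\im w=-w_1$ with $w_1>w_0$. Hence $w$ maps the upper half-plane conformally onto
\[
\{\im w>-w_1\}\setminus\{\re w\ge0,\ -w_0\le\im w\le0\}.
\]
The same holds for $\tau=0$ with $w_1=\infty$, and for $\tau=1$ with $w_1=w_0$.

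This region contains the sector $0<|w|<w_0$, $0<\arg w<3\pi/2$. So $\psi(\xi)=w^{-1}(\frac23\xi^{3/2})$ maps the upper half of the disc $|\xi|<\xi_0$ univalently into the upper half-plane, and maps the diameter into $(-1,\infty)$. Reflection proves the first statement of the theorem.

By Koebe's theorems, for fixed $r/\xi_0<1$ the image of $|\xi|\le r$ lies in a compact subset of $\bC\setminus(-\infty,-1]$ independent of $\tau$. On this disc $\kappa$ and $1/\kappa$ are analytic and bounded uniformly in $\tau$. From \eqref{zeta},
\begin{equation}\label{kap}
\frac{(1+\psi)\psi'}{1+\tau\psi}=\kappa^2,\qquad\frac{\psi\psi'}{1+\tau\psi}=\frac{\xi}{\kappa^2}.
\end{equation}

\subsection{The matrix $E$ and a crude bound}
Write $\ph_j=p_j\sqrt W$, where $W$ is the weight in the variable $z$. For $\im z>0$ let
\[
q_j(z)=W(z)^{-1/2}\int\frac{p_j(y)W(y)}{z-y}\,dy .
\]
Form $\tilde Y$ from $q_{n-1},q_n$ as $Y$ is formed from $\ph_{n-1},\ph_n$. Integration by parts and $\int p_nW=0$ show that $\tilde Y$ also solves \eqref{ODE}. The Christoffel--Darboux formula gives $\det(Y,\tilde Y)=1$. On $(-1,\infty)$ the boundary values satisfy $\im\tilde Y=-\pi Y$. By orthogonality,
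\begin{equation}\label{phiq}
|\ph_j(z)q_j(z)|=\Bigl|\int\frac{\ph_j(y)^2}{z-y}\,dy\Bigr|\le\frac1{\im z}.
\end{equation}
The vector $\tilde\bA=\pi(\Bi,\Bi')^T-i\pi\bA$ likewise satisfies $\det(\bA,\tilde\bA)=1$, and $\im\tilde\bA=-\pi\bA$ on $\bR$. Define
\[
E(\xi)=\bigl(Y,\tilde Y\bigr)(\psi(\xi))\;\Bigl[\bigl(\bA,\tilde\bA\bigr)(\xi/h)\Bigr]^{-1}.
\]
Both factors solve linear equations with coefficients analytic in $|\xi|<\xi_0$, so $E$ continues analytically to this disc. It has determinant $1$, it is real on the diameter, and $Y(\psi(\xi))=E(\xi)\bA(\xi/h)$.

\begin{lemma}\label{crude}
For fixed $r/\xi_0<1$ we have $\sup_{|\xi|\le r}|E(\xi)|\le e^{o(n)}$, uniformly in $\alpha$.
\end{lemma}

\begin{proof}
The ratio $\ph_{n-1}/(a_n\ph_n)$ is the Stieltjes transform of the spectral measure of the $n\times n$ Jacobi matrix at its last basis vector. By \eqref{rec} this measure tends to the semicircle law on $[-1,0]$. So, locally uniformly in the open upper half-plane,
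\[
\frac{\ph_{n-1}}{\ph_n}\longrightarrow\frac{\sqrt{1+z}-\sqrt z}{\sqrt{1+z}+\sqrt z},
\qquad\text{and by \eqref{ODE},}\qquad\frac1\Lambda\frac{Y_1'}{Y_1}+w'\longrightarrow0 .
\]
Hence there are constants $c_n$ such that $\log|\ph_n|$, $\log|\ph_{n-1}|$ and $\log|Y|$ all equal $-\Lambda\re w+c_n+o(n)$ there.

By Gronwall's inequality, the norm of a solution of \eqref{ODE} changes by a factor of at most $e^{C\eta n+o(n)}$ along a segment of length $\eta$ in a fixed compact subset of $\bC\setminus(-\infty,-1]$. As $\eta$ is arbitrary, the estimate for $\log|Y|$ holds locally uniformly up to the interval $(-1,\infty)$. On $[-3/4,-1/4]$ we have $\re w=0$, and the integral of $\ph_n^2+\ph_{n-1}^2$ over this interval has a positive limit. Thus $c_n=o(n)$.

Now \eqref{phiq} and the same use of Gronwall's inequality give $\log|\tilde Y|\le\Lambda\re w+o(n)$ on the same sets. The first entry of $\tilde\bA(x)$ is a multiple of $\Ai(e^{-2\pi i/3}x)$. So for $0\le\arg x\le\pi$,
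\[
|\bA(x)|\le C(1+|x|)\bigl|e^{-\frac23x^{3/2}}\bigr|,\qquad|\tilde\bA(x)|\le C(1+|x|)\bigl|e^{\frac23x^{3/2}}\bigr| .
\]
At $x=\xi/h$ we have $\frac23x^{3/2}=\Lambda w$. Therefore $|E|\le|Y||\tilde\bA|+|\tilde Y||\bA|\le e^{o(n)}$ on the upper half-disc. The lower half follows by reflection.
\end{proof}

\subsection{Iteration}
Put $\omega=\kappa'/\kappa$ and $v=\omega^2-\omega'$. By \eqref{kap}, the substitution $Y=\diag(\kappa,1/\kappa)Z$ turns \eqref{ODE}, in the variable $\xi$, into
\[
Z_2=h(Z_1'+\omega Z_1),\qquad Z_1''=(h^{-3}\xi+v)Z_1 .
\]
The matrix $G=\diag(1/\kappa,\kappa)E$ takes both $\bA(\xi/h)$ and $\tilde\bA(\xi/h)$ to solutions $Z$. Write its first row as $(\cA,h^2\cB)$. Comparing coefficients, we find
\begin{equation}\label{G}
G=\begin{pmatrix}\cA&h^2\cB\\h(\cA'+\omega\cA+\xi\cB)&\cA+h^3(\cB'+\omega\cB)\end{pmatrix}
\end{equation}
and
\[
2\xi\cB'+\cB=v\cA-\cA'',\qquad2\cA'=h^3(v\cB-\cB'').
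\]
These equations are exact. Since $\cB$ is analytic at $0$, they say that $\cB=U\cA$ and $\cA=\cA(0)+h^3T\cA$, where
\[
Uf(\xi)=\int_0^1(vf-f'')(s^2\xi)\,ds,\qquad Tf(\xi)=\frac12\int_0^\xi\bigl(v\,Uf-(Uf)''\bigr).
\]

Write $|f|_r=\sup_{|\xi|\le r}|f|$, and consider radii between $r_0=(1-\eps)\xi_0$ and $r_2=(1-\eps/3)\xi_0$. Let $r_1$ be the midpoint of this range. For $|\xi|<r$ we have
\[
|f''(s^2\xi)|\le\frac{2|f|_r}{(r-s|\xi|)^2},\qquad\int_0^1\frac{ds}{(r-s|\xi|)^2}=\frac1{r(r-|\xi|)} .
\]
Hence $|Uf|_{r-\eta}\le C\eta^{-1}|f|_r$. The integral of $(Uf)''$ involves only one derivative of $Uf$, so $|Tf|_{r-\eta}\le C\eta^{-2}|f|_r$. Shrinking the radius in $l$ equal steps, as in the usual proof of the Cauchy--Kovalevskaya theorem, we obtain
\begin{equation}\label{gevrey}
|T^lf|_{r_1}\le(Cl)^{2l}|f|_{r_2}.
\end{equation}

\subsection{Conclusion}
Let $\cA_m(\xi,t)=\sum_{l<m}t^{3l}(T^l1)(\xi)$. Let $G_m(\xi,t)$ be the matrix \eqref{G} with $t,\cA_m,U\cA_m$ in place of $h,\cA,\cB$. For $|t|\le cm^{-2/3}$ the numbers $|t|^{3l}(Cl)^{2l}$, $l\le m$, decrease by a factor of at least $2$ at each step. So $\cA_m=1+O(t^3)$ on $|\xi|\le r_1$, and $\det G_m=1+O(t^3)$ on $|\xi|\le r_0$. Therefore
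\[
E_m=(\det G_m)^{-1/2}\diag(\kappa,1/\kappa)\,G_m
\]
is analytic, has determinant $1$, and satisfies \eqref{Em}.

Take $M=\lfloor c_1n\rfloor$ with $c_1$ small. Iterating $\cA=\cA(0)+h^3T\cA$ gives
\[
\cA=\cA(0)\,\cA_M(\cdot,h)+h^{3M}T^M\cA .
\]
Since $h^3=\Lambda^{-2}$, \eqref{gevrey} and Lemma \ref{crude} bound the last term on $|\xi|\le r_1$ by $(CM/\Lambda)^{2M}e^{o(n)}\le e^{-cn}$ for large $n$. So $G=\cA(0)G_M(\cdot,h)+O(e^{-cn})$ on $|\xi|\le r_0$. Taking determinants, and using $|\cA(0)|\le e^{o(n)}$, we get $\cA(0)^2\det G_M=1+O(e^{-cn})$. Hence $\pm E=E_M(\cdot,h)+O(e^{-cn})$, where by continuity the sign does not depend on $\xi$. We change the sign of $E$ if necessary.

If the constant $c$ in the theorem is small enough, the condition $h\le cm^{-2/3}$ forces $n$ to be large and $m\le M$. Then \eqref{gevrey} and the geometric decrease above give $|E_M(\cdot,h)-E_m(\cdot,h)|_{r_0}\le(Cm/n)^{2m}$. Finally $\min_{m\ge1}(Cm/n)^{2m}\ge e^{-2n/(eC)}$, so the term $O(e^{-cn})$ is absorbed by enlarging $C$. This proves \eqref{YE}. \qed

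\end{document}
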